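\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\scr}{\mathscr}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Hp}{\mathscr{H}^+}
\newcommand{\Fock}{\mathbb{H}^2_d}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\title{Cauchy transforms and Lebesgue decomposition\\ for arbitrary pairs of measures}
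\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any two finite positive measures $\mu,\la$ on the unit circle we compute the closure of the intersection of their spaces of Cauchy transforms. This removes the invariance hypothesis from a decomposition theorem of Bal, Martin and Naderi, and corrects their criterion for absolute continuity. We also recover the classical Lebesgue decomposition of every pair from the reproducing kernels of the intersection. For matrix-valued and non-commutative measures, we prove that the intersection space splits $\mu$ into two measures exactly when certain Szeg\H{o} functions are constant or unbounded. Scalar measures on the circle are the only class in which this always happens. As a by-product, we answer a factorization question of Jury and Martin in the negative.
\end{abstract}

Let $\mu$ be a finite positive Borel measure on the unit circle $\partial\D$, let $H^2(\mu)$ be the closure of $\C[\zeta]$ in $L^2(\mu)$, and let $Z^\mu$ be multiplication by $\zeta$ on $H^2(\mu)$. The Cauchy transform
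$$ (\scr{C}_\mu h)(z) := \int_{\partial\D} \frac{h(\zeta)}{1-z\ov{\zeta}}\,\mu(d\zeta), \qquad z\in\D, $$
identifies $H^2(\mu)$ with a reproducing kernel Hilbert space, $\Hp(\mu)$, and carries $Z^\mu$ to an isometry, $V_\mu$. One calls $\mu$ \emph{extreme} if $H^2(\mu)=L^2(\mu)$. We write $m$ for normalized Lebesgue measure. Inner products and forms are conjugate linear in the first variable.

Bal, Martin and Naderi \cite{BMN} proposed to read off the Lebesgue decomposition $\mu=\mu_{ac}+\mu_s$ of $\mu$ with respect to a second measure, $\la$, from the \emph{intersection space}
$$ \intr(\mu,\la) := \Hp(\mu)\cap\Hp(\la). $$
Its closure in $\Hp(\mu)$ is denoted by $\intr(\mu,\la)^{-\mu}$. As in \cite{BMN}, $\mu\ll_{RK}\la$ means that this closure is all of $\Hp(\mu)$, and $\mu\perp_{RK}\la$ means that it is $\{0\}$. Their decomposition theorem \cite[Theorem 8]{BMN} says that \emph{if} $\intr(\mu,\la)$ is $V_\mu$-invariant, then
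$$ \Hp(\mu)=\Hp(\mu_{ac})\oplus\Hp(\mu_s), \qquad \Hp(\mu_{ac})=\intr(\mu,\la)^{-\mu}. $$
(Numbering refers to the December 2023 arXiv version.) For a general pair they express the closure in terms of the Simon--Lebesgue decomposition, $\fq_\mu=\fq_{ac}+\fq_s$, of the form $\fq_\mu(p,r)=\int\ov{p}r\,d\mu$ in $H^2(\la)$. They do not compute this decomposition.

We compute it for all pairs. The answer differs from what \cite{BMN} predicts, because the equivalence of $\mu\ll_{RK}\la$ and $\mu\ll\la$ stated in \cite[Theorem 6]{BMN} is false. Indeed, let $m_+$ be the restriction of $m$ to the upper half-circle. Then $\Hp(m_+)$ is the Riesz projection of $L^2(m_+)$ into $\Hp(m)=H^2$. An $H^2$ function orthogonal to it vanishes on a half-circle, and is therefore zero. Thus $m\ll_{RK}m_+$, although $m\not\ll m_+$. Our proofs do not rely on the results of \cite{BMN}.

\subsection*{Outline}

Sections \ref{s-back} and \ref{s-int} collect background and describe the intersection space geometrically. Section \ref{s-circle} treats the circle. Given $\mu$ and $\la$, put
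\begin{equation}\label{tilde}
\wt{\la} := \begin{cases} \la+m & \text{if $\mu+\la$ is non-extreme and $\la$ is not singular to $m$,}\\ \la & \text{otherwise.}\end{cases}
\end{equation}

\begin{thm*}[Theorem \ref{circle}]
Let $\mu,\la$ be any finite positive measures on $\partial\D$, and let $\mu=\nu+\ga$ be the Lebesgue decomposition of $\mu$ with respect to $\wt\la$, where $\nu\ll\wt\la$. Then
$$ \Hp(\mu)=\Hp(\nu)\oplus\Hp(\ga), \qquad \Hp(\nu)=\intr(\mu,\la)^{-\mu}, \qquad \Hp(\ga)\cap\Hp(\la)=\{0\}, $$
and $\fq_{ac}=\fq_\nu$, $\fq_s=\fq_\ga$.
\end{thm*}

In particular, $\mu\ll_{RK}\la$ if and only if $\mu\ll\wt\la$, and $\mu\perp_{RK}\la$ if and only if $\mu\perp\wt\la$. The closure of the intersection space therefore need not yield $\mu_{ac}$. Its reproducing kernels always do. Let $\sum\hat K^t(i,j)z^i\ov{w}^j$ be the kernel of $\intr(\mu,\la)$ for the norm $(\|f\|_\mu^2+t^{-1}\|f\|^2_\la)^{1/2}$.

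\begin{thm*}[Theorem \ref{limits}]
For every pair $\mu,\la$ on $\partial\D$ and all $i,j\geq0$,
$$ \lim_{t\to\infty}\lim_{k\to\infty}\hat K^t(i+k,j+k)=\int\zeta^{j-i}\,d\mu_{ac}, \qquad \lim_{t\to\infty}\hat K^t(i,j)=\int\zeta^{j-i}\,d\nu. $$
\end{thm*}

The reproducing kernel approach originated in several non-commuting variables, and it is natural to ask whether Theorem \ref{circle} persists there. Sections \ref{s-crit} and \ref{s-ex} settle this for $n\times n$ matrix-valued measures in $d$ non-commuting variables. For $c\in\C^n$ define the \emph{Szeg\H{o} function}
\begin{equation}\label{Delta}
\Delta_c(t) := \inf\{\fq_\mu(p,p)+t\,\fq_\la(p,p) : p \text{ a polynomial with } p(0)=c\}, \qquad t>0.
\end{equation}

\begin{thm*}[Theorems \ref{criterion} and \ref{nogo}]
The space $\intr(\mu,\la)^{-\mu}$ reduces $V_\mu$, or equivalently $\fq_{ac}$ and $\fq_s$ are forms of measures, if and only if each $\Delta_c$ is either constant or unbounded. This holds for all pairs if and only if $d=n=1$. For every other $(d,n)$ there is a pair admitting no decomposition $\mu=\mu_1+\mu_2$ into measures with $\mu_1\ll_{RK}\la$ and $\mu_2\perp_{RK}\la$.
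\end{thm*}

For $d\geq2$ the criterion can fail even when $\mu$ is non-commutative Lebesgue measure and $\la\leq\mu$. The reason is that a non-zero positive Toeplitz operator on the full Fock space can have a non-trivial kernel (Theorem \ref{fock}). A variant of the construction gives a negative answer to \cite[Question 1]{JM-sub}; see Corollary \ref{factor}.

\begin{remark}
The case $\la=m$ is due to Jury and Martin \cite{JM-Fatou,JM-ncld}; see also Yafaev \cite{Yafaev} for closeability on the circle. Naderi \cite{Naderi} extended their decomposition to non-extreme non-commutative $\la$. For extreme $\la$ he changes the definitions of absolute continuity and singularity, and we do not study the modified notions. Lemma \ref{graph} below is essentially contained in \cite{Simon,HSdS} and \cite[Theorem 9]{BMN}. Theorem \ref{limits} combines Ando's parallel sum method \cite{Ando,HSdS} with a limit along diagonals, as in the theory of asymptotic Toeplitz operators \cite{BH}. Infima such as (\ref{Delta}) for a single non-commutative measure are studied in \cite{Pop-entropy,GK}.
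\end{remark}

\section{Background}\label{s-back}

\subsection{Function theory in the disk}\label{ss-disk}

We use the following classical facts \cite[Chapters 4 and 5]{Hoff}. Let $\sigma$ be a finite positive measure on $\partial\D$, let $w\,m$ be its absolutely continuous part, and let $S$ be an $m$-null Borel set carrying its singular part. The Szeg\H{o}--Kolmogorov--Kre\u{\i}n theorem states that $\chi_SL^2(\sigma)\subseteq H^2(\sigma)$ and
\begin{equation}\label{szego}
\inf_{p(0)=1}\int|p|^2d\sigma=\exp\int\log w\,dm .
\end{equation}
The measure $\sigma$ is extreme exactly when $\log w\notin L^1(m)$. If $\log w\in L^1(m)$, then $w=|F|^2$ for an outer $F\in H^2$, and hence $Ff$ agrees $m$-a.e.\ with an $H^2$ function for each $f\in H^2(\sigma)$. Finally, an $H^2$ function vanishing on a set of positive Lebesgue measure is zero.

\subsection{Row isometries}\label{ss-row}

A \emph{row isometry} is a tuple $Z=(Z_1,\dots,Z_d)$ with $Z_i^*Z_j=\delta_{ij}I$. Let $\scr{M}$ be a closed invariant subspace and put $\W=\scr{M}\ominus\sum_jZ_j\scr{M}$. Popescu's Wold decomposition \cite{Pop-dil} is
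\begin{equation}\label{wold}
\scr{M}=\scr{M}_u\oplus\bigoplus_\omega Z^\omega\W, \qquad \scr{M}_u=\sum_jZ_j\scr{M}_u,
\end{equation}
where $\omega$ runs over all words in $d$ letters. The summand $\scr{M}_u$ reduces $Z$. If it is zero, $Z|_{\scr{M}}$ is called \emph{pure}, and purity passes to invariant subspaces. Since $Z_j^*\sum_iZ_i\scr{M}\subseteq\scr{M}$ and $Z_j^*\W\perp\scr{M}$,
\begin{equation}\label{reduce}
\scr{M}\text{ reduces }Z \quad\Longleftrightarrow\quad Z_j^*\W=\{0\}\text{ for all }j.
\end{equation}

\subsection{Toeplitz forms and their Cauchy transforms}

Fix $d,n\geq1$, and let $\scr{P}$ be the space of $\C^n$-valued polynomials in non-commuting variables $z_1,\dots,z_d$. All forms are positive semi-definite forms on $\scr{P}$, and $\fq(p):=\fq(p,p)$. Let $H^2(\fq)$ be the completion of $\scr{P}$ modulo null vectors. We write $p$ also for its class in $H^2(\fq)$.

A \emph{measure}, $\mu$, is a form $\fq_\mu$ that satisfies the Toeplitz identity
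$$ \fq_\mu(z_ip,z_jr)=\delta_{ij}\,\fq_\mu(p,r). $$
For $d=1$ these are the positive $n\times n$ matrix measures on $\partial\D$. For $n=1$ they are the non-commutative measures of \cite{JM-Fatou,JM-ncld}. Left multiplication by the variables defines a row isometry, $Z^\mu$, on $H^2(\mu):=H^2(\fq_\mu)$. Its range is the closure of $\{p:p(0)=0\}$, and $\mu$ is \emph{extreme} if this range is all of $H^2(\mu)$.

The Cauchy transform of $h\in H^2(\fq)$ is the conjugate linear functional $(\scr{C}_\fq h)[p]:=\ip{p}{h}$. We identify it with the power series whose coefficients are its values on monomials. For $d=n=1$ this is the Taylor series of the usual Cauchy transform. Thus $\Hp(\fq):=\scr{C}_\fq H^2(\fq)$ consists of the conjugate linear $f$ satisfying $|f[p]|^2\leq C\fq(p)$ for some $C$, and the least $C$ is $\|f\|^2$. The definitions of $V_\mu$, $\intr(\mu,\la)$, $\ll_{RK}$ and $\perp_{RK}$ are unchanged.

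A form $\fr$ is \emph{$\la$-closeable} if $\fq_\la(p_k)\to0$ and $\fr(p_k-p_l)\to0$ together imply $\fr(p_k)\to0$. The \emph{Simon--Lebesgue decomposition} \cite{Simon,HSdS} is $\fq_\mu=\fq_{ac}+\fq_s$, where $\fq_{ac}$ is the largest $\la$-closeable form below $\fq_\mu$. On the circle, using the disk algebra in place of $\scr{P}$, as \cite{BMN} does, changes nothing, since polynomials are uniformly dense in it.

\section{The intersection space}\label{s-int}

Given measures $\mu,\la$, define
$$ \G:=\{(p,p):p\in\scr{P}\}^-\subseteq H^2(\mu)\oplus H^2(\la), \qquad \N:=\{g\in H^2(\mu):(g,0)\in\G\}. $$
Then $\G$ is a copy of $H^2(\mu+\la)$, and $\N$ is closed and $Z^\mu$-invariant. Let $P$ be the orthogonal projection of $H^2(\mu)$ onto $\N$.

\begin{lemma}\label{graph}
\begin{enumerate}
\item[(i)] $\G^\perp=\{(g,-h):\scr{C}_\mu g=\scr{C}_\la h\}$, and $\intr(\mu,\la)^{-\mu}=\scr{C}_\mu\N^\perp$.
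\item[(ii)] $\fq_s(p)=\|Pp\|^2$ and $\fq_{ac}(p)=\|(I-P)p\|^2$. Moreover, $\Hp(\fq_s)=\scr{C}_\mu\N$ and $\Hp(\fq_{ac})=\scr{C}_\mu\N^\perp$, with equality of norms.
\item[(iii)] $\fq_s$ and $\fq_{ac}$ are measures if and only if $\N$ reduces $Z^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula for $\G^\perp$ restates the definition of the Cauchy transform. It shows that $\scr{C}_\mu g'\perp\intr(\mu,\la)$ exactly when $(g',0)\perp\G^\perp$, that is, when $g'\in\N$.

(ii) Suppose that $p_k\to0$ in $H^2(\la)$ and $(I-P)p_k\to g$. The vectors $((I-P)p_k,p_k)=(p_k,p_k)-(Pp_k,0)$ lie in $\G$, so $g\in\N\cap\N^\perp=\{0\}$. Hence $\|(I-P)p\|^2$ is $\la$-closeable. If $\fr\leq\fq_\mu$ is $\la$-closeable, then the contraction $p\mapsto p$ from $H^2(\mu)$ to $H^2(\fr)$ annihilates $\N$, so $\fr(p)\leq\|(I-P)p\|^2$. This proves both formulas. The map $p\mapsto Pp$ now identifies $H^2(\fq_s)$ with $\N$, and $\ip{Pp}{g}=\ip{p}{g}$ for $g\in\N$. Hence $\Hp(\fq_s)=\scr{C}_\mu\N$, and the same argument applies to $\fq_{ac}$.

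(iii) If $P$ commutes with $Z^\mu$, both forms are Toeplitz. Conversely, if $\fq_s$ is Toeplitz, then $\|PZ_j^\mu g\|=\|Pg\|$ for all $g$, so $\N^\perp$ is invariant.
\end{proof}

In particular, $\mu\ll_{RK}\la$ if and only if $\fq_\mu$ is $\la$-closeable.

\begin{lemma}\label{penalty}
Let $\scr{A}\subseteq H^2(\mu)\oplus H^2(\la)$ be non-empty, closed and convex. As $t\uparrow\infty$,
$$ \inf\{\|g\|^2+t\|h\|^2:(g,h)\in\scr{A}\}\ \uparrow\ \inf\{\|g\|^2:(g,0)\in\scr{A}\}, $$
where $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
The left side increases and is bounded by the right side. Suppose that its limit, $\ell$, is finite, and choose $(g_k,h_k)\in\scr{A}$ with $\|g_k\|^2+k\|h_k\|^2\leq\ell+1/k$. Then $h_k\to0$. A weak cluster point $g$ of $(g_k)$ satisfies $(g,0)\in\scr{A}$ and $\|g\|^2\leq\ell$.
\end{proof}

\section{Lebesgue decomposition on the circle}\label{s-circle}

In this section $d=n=1$ and $\sigma:=\mu+\la$. The $m$-absolutely continuous parts of $\mu$ and $\la$ are $u\,m$ and $v\,m$, and $S$ is an $m$-null Borel set carrying the singular part of $\sigma$.

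\subsection{The closure of the intersection space}

\begin{thm}\label{circle}
Let $\wt\la$ be given by (\ref{tilde}), and write $\mu=\nu+\ga$ with $\nu\ll\wt\la$ and $\ga\perp\wt\la$. Then $\fq_{ac}=\fq_\nu$, $\fq_s=\fq_\ga$, and
$$ \Hp(\mu)=\Hp(\nu)\oplus\Hp(\ga), \qquad \Hp(\nu)=\intr(\mu,\la)^{-\mu}, \qquad \Hp(\ga)\cap\Hp(\la)=\{0\}. $$
Both summands reduce $V_\mu$.
\end{thm}

\begin{proof}
Choose a Borel set $B$ with $\la(B)=0$ and $\mu_s=\mu|_B$. Then $\sigma|_B=\mu_s$, while $\sigma|_{B^c}$ is equivalent to $\la$. Since $\N$ consists of the $f\in H^2(\sigma)$ that vanish $\la$-a.e.,
$$ \N=H^2(\sigma)\cap\chi_BL^2(\sigma). $$
We claim that there is a Borel set $A\subseteq B$ with $\mu|_A=\ga$ and
\begin{equation}\label{sandwich}
\chi_A\,\C[\zeta]\subseteq\N\subseteq\chi_AL^2(\sigma).
\end{equation}

If $\sigma$ is extreme, then $\N=\chi_BL^2(\sigma)$, and $A=B$ works.

If $\la\perp m$, take $A=B$ again. Here $\sigma|_{B^c}$ is carried by $S$, so $\chi_{B^c}p\in H^2(\sigma)$ for every polynomial $p$. Hence $\chi_Bp=p-\chi_{B^c}p\in\N$.

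In the remaining case, $\wt\la=\la+m$, $\log(u+v)$ is integrable and $m\{v>0\}>0$. Take $A=B\cap S$. This set is $\wt\la$-null, and $\mu|_{A^c}=\mu_{ac}+\mu|_{B\setminus S}\ll\wt\la$, so $\mu|_A=\ga$. The first inclusion in (\ref{sandwich}) holds because $\chi_SL^2(\sigma)\subseteq H^2(\sigma)$. For the second, let $f\in\N$ and let $F$ be outer with $|F|^2=u+v$. Then $Ff\in H^2$ vanishes a.e.\ on $\{v>0\}$, so it is zero. Thus $f$ is carried by $S$, as well as by $B$.

By (\ref{sandwich}), $Pp=\chi_Ap$ for every polynomial $p$. Therefore $\fq_s=\fq_\ga$ and $\fq_{ac}=\fq_\nu$, and Lemma \ref{graph} gives the reducing orthogonal decomposition. Finally, $\Hp(\ga)\cap\Hp(\la)$ lies in both $\Hp(\ga)$ and $\intr(\mu,\la)$, which are orthogonal.
\end{proof}

\begin{cor}\label{dictionary}
\begin{enumerate}
\item[(i)] $\mu\ll_{RK}\la$ if and only if $\mu\ll\wt\la$, and $\mu\perp_{RK}\la$ if and only if $\mu\perp\wt\la$.
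\item[(ii)] The Simon--Lebesgue and Lebesgue decompositions agree if and only if $\mu+\la$ is extreme, or $\la\perp m$, or $m\ll\la$. In all other cases $\nu-\mu_{ac}=\chi_{\{v=0\}}u\,m\neq0$.
\item[(iii)] $\mu\ll\la$ if and only if $\mu'\ll_{RK}\la$ for every positive measure $\mu'\leq\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), suppose that $\wt\la=\la+m$. Then $\nu-\mu_{ac}=\mu_s|_{S^c}=\chi_{\{v=0\}}u\,m$. Since $u+v>0$ a.e., this vanishes exactly when $v>0$ a.e., that is, when $m\ll\la$.

In (iii), necessity follows from (i). If $\mu_s\neq0$, we find $0\neq\mu'\leq\mu$ with $\mu'\perp_{RK}\la$. When $\mu_s|_S\neq0$, take this measure, which is singular to $\la+m$. Otherwise, split $\{u>0,\ v=0\}$ into two sets of positive Lebesgue measure, and let $\mu'$ be the restriction of $u\,m$ to the first. The density of $\mu'+\la$ vanishes on the second, so $\mu'+\la$ is extreme. As $\mu'\perp\la$, part (i) applies.
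\end{proof}

\begin{eg}[The half-circles]
Let $m_-=m-m_+$. For $\mu=m_+$ and $\la=m_-$ we have $\wt\la=m_-+m$. Thus $m_+\ll_{RK}m_-$, although these measures are mutually singular. The form $\fq_{m_+}$ is a closeable Toeplitz form in $H^2(m_-)$, while $\mu_{ac}=0$.
\end{eg}

\begin{remark}
This example contradicts \cite[Proposition 3 and Theorem 6]{BMN}, whose conclusion is repeated in \cite{Naderi}. It also contradicts the description of $\fq_{\mu_{ac}}$ as a largest closeable Toeplitz form in \cite[Theorem 10]{BMN}. The proof of that Proposition 3 needs a form domain that is invariant under $M_\zeta$ to be invariant under $M_\zeta^*$ as well. The proof of that Theorem 6 takes the map $L^2(\mu+\la)\to L^2(\la)$ to be injective, which is equivalent to the desired conclusion. The decomposition theorem \cite[Theorem 8]{BMN} is correct: it follows from Theorem \ref{circle}, Corollary \ref{dictionary}(ii) and Proposition \ref{invariant} below.
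\end{remark}

\subsection{The classical decomposition for arbitrary measures}

For $t>0$, give $\intr(\mu,\la)$ the norm $\|f\|_t^2:=\|f\|_\mu^2+t^{-1}\|f\|_\la^2$, and let $\sum_{i,j}\hat K^t(i,j)z^i\ov{w}^j$ be its reproducing kernel.

\begin{thm}\label{limits}
For all $i,j\geq0$,
$$ \lim_{t\to\infty}\lim_{k\to\infty}\hat K^t(i+k,j+k)=\int\zeta^{j-i}\,d\mu_{ac}, \qquad \lim_{t\to\infty}\hat K^t(i,j)=\int\zeta^{j-i}\,d\nu. $$
Moreover, $\mu\perp\la$ if and only if $\lim_k\hat K^1(k,k)=0$, and $\mu\ll\la$ if and only if $\lim_t\lim_k\hat K^t(k,k)=\mu(\partial\D)$.
\end{thm}

\begin{proof}
For $p=\sum c_j\zeta^j$, put
$$ \fk_t(p):=\sum_{i,j}\ov{c_i}c_j\hat K^t(i,j)=\sup\{|f[p]|^2:\|f\|_t\leq1\}. $$
The norm of $\Hp(t\la)$ is $t^{-1/2}\|\cdot\|_\la$. Lemma \ref{graph}(i), applied to $\mu$ and $t\la$, therefore identifies $(\intr(\mu,\la),\|\cdot\|_t)$ isometrically with the space $\G^\perp$ of that pair. Under this identification $f[p]$ is the inner product against $(p,0)$. So $\fk_t(p)$ is the squared distance from $(p,0)$ to $\G$:
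\begin{equation}\label{parallel}
\fk_t(p)=\inf_{r\in\C[\zeta]}\Big(\int|p-r|^2d\mu+t\int|r|^2d\la\Big).
\end{equation}
By Lemma \ref{penalty}, this increases to $\mathrm{dist}(p,\N)^2=\fq_\nu(p)$ as $t\to\infty$. Polarization gives the second limit.

Replacing $p$ by $\zeta^kp$ in (\ref{parallel}) amounts to letting $r$ range over $\ov{\zeta}^k\C[\zeta]$. These spaces increase, and their union is dense in $L^2(\sigma)$. In the limit $k\to\infty$ we may therefore minimize pointwise. With $\rho:=d\mu/d\sigma$, the minimizer is the bounded function $\rho p/(\rho+t(1-\rho))$, and
$$ \lim_{k\to\infty}\fk_t(\zeta^kp)=\int|p|^2\,\frac{t\rho(1-\rho)}{\rho+t(1-\rho)}\,d\sigma . $$
As $t\to\infty$ the fraction increases to $\rho\chi_{\{\rho<1\}}=d\mu_{ac}/d\sigma$. This proves the first limit. Taking $p=1$ gives the two criteria, since $\mu\perp\la$ exactly when $\rho(1-\rho)=0$ $\sigma$-a.e.
\end{proof}

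\section{Matrix-valued and non-commutative measures}\label{s-crit}

Now let $d,n$ be arbitrary, write $Z=Z^\mu$, and put $\N_0:=\sum_jZ_j\N$ and $\W:=\N\ominus\N_0$.

\begin{thm}\label{criterion}
For any two measures $\mu,\la$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\fq_{ac}$ and $\fq_s$ are measures;
\item[(ii)] $\intr(\mu,\la)^{-\mu}$ reduces $V_\mu$;
\item[(iii)] for each $c\in\C^n$, the function $\Delta_c$ of (\ref{Delta}) is constant or unbounded.
\end{enumerate}
Whether or not these hold, $\dim\W\leq n$, and there is an extreme measure $\ga_0\leq\mu$ such that
$$ \fq_s(p)=\fq_{\ga_0}(p)+\sum_\omega\|P_\W(Z^\omega)^*p\|^2. $$
\end{thm}

\begin{proof}
By Lemma \ref{graph}, each of (i) and (ii) says that $\N$ reduces $Z$. Let
$$ \G_0:=\{(p,p):p(0)=0\}^-=\sum_j(Z_j\oplus Z_j^\la)\G, \qquad \G_c:=(c,c)+\G_0. $$
A finite dimensional extension of a closed subspace is closed, so $\G=\bigcup_{c\in\C^n}\G_c$. We first observe that
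\begin{equation}\label{division}
(g,0)\in\G_0\quad\Longleftrightarrow\quad g\in\N_0.
\end{equation}
Indeed, if $(g,0)=\sum_j(Z_jg_j,Z_j^\la h_j)$ with $(g_j,h_j)\in\G$, then $\sum_j\|h_j\|^2=0$, so every $g_j$ lies in $\N$. The converse is clear. Thus $\N/\N_0$ embeds in $\G/\G_0$, and $\dim\W\leq n$. The formula for $\fq_s$ follows from (\ref{wold}), with $\fq_{\ga_0}(p):=\|P_{\N_u}p\|^2$.

By (\ref{division}), the set $\{g:(g,0)\in\G_c\}$ is either empty or a coset of $\N_0$ in $\N$. In the second case it contains a unique vector $\theta_c\in\W$, which is its element of least norm. Every vector of $\W$ arises in this way. Apply Lemma \ref{penalty} to $\G_c$. It shows that $\Delta_c$ is bounded exactly when $\theta_c$ exists, and that then $\Delta_c(\infty)=\|\theta_c\|^2$.

On the other hand, $\theta_c-c\in\Ran Z$, so
$$ \Delta_c(0+)=\inf_{p(0)=c}\fq_\mu(p)=\mathrm{dist}(\theta_c,\Ran Z)^2=\|\theta_c\|^2-\sum_j\|Z_j^*\theta_c\|^2. $$
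Whenever $\Delta_c$ is bounded, we therefore have
\begin{equation}\label{defect}
\Delta_c(\infty)-\Delta_c(0+)=\sum_j\|Z_j^*\theta_c\|^2.
\end{equation}
Since $\Delta_c$ is non-decreasing, (iii) is equivalent to $Z_j^*\W=\{0\}$ for all $j$. By (\ref{reduce}), this says that $\N$ is reducing.
\end{proof}

When $n=1$ we write $\Delta:=\Delta_1$; then $\Delta_c=|c|^2\Delta$. If $\la$ is non-extreme, then $\Delta(t)\geq t\inf_{p(0)=1}\fq_\la(p)$ is unbounded, which recovers the case treated in \cite{Naderi}. If $\mu+\la$ is extreme, then $\Delta\equiv0$. On the circle, (\ref{szego}) gives
$$ \Delta(t)=\exp\int\log(u+tv)\,dm. $$
This is constant if $\mu+\la$ is extreme or $\la\perp m$, and otherwise it is unbounded, by monotone convergence. These are the two cases in (\ref{tilde}).

The same method decides when the intersection space itself is invariant. Some cases on the circle are in \cite[Lemma 9 and Proposition 4]{BMN}, and the first step below is taken from there.

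\begin{prop}\label{invariant}
Let $n=1$. Then $\intr(\mu,\la)$ is $V_\mu$-invariant if and only if $\la$ is non-extreme or $\Delta$ is constant. On the circle, this means that $\la$ is non-extreme, or $\la\perp m$, or $\mu+\la$ is extreme.
\end{prop}

\begin{proof}
If $\scr{C}_\mu g=\scr{C}_\la h$, then $\scr{C}_\mu Z_jg-\scr{C}_\la Z_j^\la h$ vanishes on $\{p:p(0)=0\}$. It is thus a multiple of the functional $p\mapsto\ov{p(0)}$, which belongs to $\Hp(\la)$ exactly when $\la$ is non-extreme. This settles the non-extreme case.

Let $\la$ be extreme. Then invariance means that all these differences vanish. By Lemma \ref{graph}(i), this says that $\G$ reduces $Z\oplus Z^\la$. The space $\G\ominus\G_0$ is spanned by the element $(g,h)$ of least norm in $\G_1$. By (\ref{reduce}), the condition is that $Z_j^*g=0$ and $(Z_j^\la)^*h=0$ for all $j$.

If this holds, then $h=0$ because $Z^\la$ is onto. So $g=\theta_1$, and $\Delta$ is constant by (\ref{defect}). Conversely, if $\Delta$ is constant, then $\theta_1$ exists and $Z_j^*\theta_1=0$ for all $j$. Hence $(\theta_1,0)\perp\G_0$, so $(g,h)=(\theta_1,0)$ and the condition holds.
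\end{proof}

\section{Failure of the decomposition beyond the scalar circle}\label{s-ex}

Let $\Fock$ be the full Fock space, the completion of the scalar polynomials in the $\ell^2$ norm $\|\cdot\|$ of their coefficients. The form $\|p\|^2$ is \emph{non-commutative Lebesgue measure}, again denoted by $m$. The row isometry $L:=Z^m$ is pure and irreducible.

\subsection{Pairs with no decomposition}

\begin{thm}\label{nogo}
If $(d,n)\neq(1,1)$, there are measures $\mu,\la$ for which $\fq_s$ is not a measure, and for which there is no decomposition $\mu=\mu_1+\mu_2$ into measures with $\mu_1\ll_{RK}\la$ and $\mu_2\perp_{RK}\la$.
\end{thm}

\begin{proof}
It suffices to find a pair, a vector $g\in\N$ and an index $j$ such that
$$ 0\neq f:=\scr{C}_\mu Z_j^*g\in\Hp(\la). $$
Indeed, $Z_j^*g$ is then a non-zero vector in $\N^\perp$, so $\N$ is not reducing. Suppose also that $\mu=\mu_1+\mu_2$ with $\mu_1\ll_{RK}\la$. Then $\fq_{\mu_1}$ is $\la$-closeable, so $\fq_{\mu_1}\leq\fq_{ac}$ and $\fq_s\leq\fq_{\mu_2}$. Hence
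$$ |f[p]|^2=|\ip{Pz_jp}{g}|^2\leq\|g\|^2\fq_s(z_jp)\leq\|g\|^2\fq_{\mu_2}(z_jp)=\|g\|^2\fq_{\mu_2}(p). $$
Thus $0\neq f\in\intr(\mu_2,\la)$.

If $n\geq2$, write $p=(p_1,\dots,p_n)$ and put
$$ \fq_\mu(p)=\|p_1\|^2+\|p_2\|^2, \qquad \fq_\la(p)=\|p_2-p_1z_1\|^2. $$
The polynomial $g=(1,z_1,0,\dots,0)$ lies in $\N$. For $j=1$ we get $f[p]=\ov{p_2(0)}=\ov{(p_2-p_1z_1)(0)}$, so $0\neq f\in\Hp(\la)$.

If $n=1$ and $d\geq2$, we use one of the atomic representations of \cite{DP}. Take an orthonormal basis $(e_\omega)$ indexed by the words that do not end in the letter $1$. Define a row isometry by $\Pi_1e_\emptyset=e_\emptyset$, and $\Pi_je_\omega=e_{j\omega}$ in all other cases. With $\xi=e_\emptyset$ and $\eta=e_2$, put
$$ \fq_\mu(p)=\|p(\Pi)\xi\|^2, \qquad \fq_\la(p)=\|p(\Pi)(\xi+\eta)\|^2. $$
Since $\xi$ is cyclic, we may identify $Z^\mu$ with $\Pi$. Let $a_k=k^{-1}\sum_{l=1}^kz_1^l$ and $p_k=(1+z_2)a_k-1$. Then
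$$ p_k(\Pi)\xi=\eta, \qquad p_k(\Pi)(\xi+\eta)=(I+\Pi_2)a_k(\Pi)\eta\to0, $$
so $g=\eta\in\N$. For $j=2$ we get $f[p]=\ip{p(\Pi)\xi}{\xi}=\ip{p(\Pi)(\xi+\eta)}{\xi}$, and again $0\neq f\in\Hp(\la)$.
\end{proof}

\subsection{Failure of boundary uniqueness in the Fock space}

From now on $n=1$ and $d\geq2$. A bounded operator $T$ on $\Fock$ is \emph{left Toeplitz} if $L_i^*TL_j=\delta_{ij}T$. Let $\scr{T}$ be the weak-$*$ closed span of the operators $L^\omega$ and their adjoints. A measure $\la$ is \emph{weak-$*$ continuous} if $\fq_\la(p)=\Lambda(p(L)^*p(L))$ for a weak-$*$ continuous positive functional $\Lambda$ on $\scr{T}$.

On the circle the analogous condition is $\la\ll m$. By Corollary \ref{dictionary}, every non-zero $\la$ of this kind satisfies $m\ll_{RK}\la$. In several variables both of the other alternatives for $\Delta$ occur.

\begin{thm}\label{fock}
Let $d\geq2$ and $\mu=m$.
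\begin{enumerate}
\item[(i)] There is a non-zero left Toeplitz operator $0\leq T\leq I$ with non-trivial kernel. For the measure $\la\leq m$ given by $\fq_\la(p)=\ip{p}{Tp}$, the function $\Delta$ is bounded and non-constant.
\item[(ii)] There is a non-zero, extreme, weak-$*$ continuous measure $\la$ with $\la\perp_{RK}m$. For this measure $\Delta\equiv1$.
\end{enumerate}
\end{thm}

We carry out the construction with polynomials in infinitely many non-commuting variables $x_0,x_1,\dots$. Besides the $\ell^2$ norm $\|y\|$, we use the $\ell^1$ norm $\|y\|_1$ of the coefficients, and $\|y\|_R:=\sup\{\|qy\|:\|q\|\leq1\}$.

\begin{lemma}\label{step}
Let $p,y$ be polynomials with $p(0)=1$, put $r=py$, and let $\alpha>0$. Let $a,b$ be distinct variables that occur in neither $p$ nor $y$. For $M\geq1$ define
$$ s=\frac1M\sum_{l=0}^{M-1}a^l, \qquad \theta=\frac1M\sum_{l=0}^{M^2-1}ba^l, \qquad y'=y\theta+\alpha s, \qquad p'=p-\alpha^{-1}r\theta p. $$
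Then $\|q\theta\|=\|q\|$ for every polynomial $q$, $\|s\|=M^{-1/2}$, $p'(0)=1$, and
$$ \|y'\|\geq\|y\|, \qquad \|y'\|_R\leq\|y\|_R+\alpha, \qquad \|p'-p\|=\alpha^{-1}\|r\|\|p\|. $$
Moreover, $\|p'y'\|\leq\alpha^{-1}\|r\|^2+O(M^{-1/2})$ as $M\to\infty$.
\end{lemma}

\begin{proof}
A word $\omega ba^l$ determines $\omega$ and $l$, and $\|\theta\|=1$. So right multiplication by $\theta$ is isometric. The bounds on $y'$ follow, because $\|s\|_R\leq1$ and $y\theta\perp s$. Expanding the product gives
$$ p'y'=r\theta(1-s)+\alpha ps-r\theta(p-1)s-\alpha^{-1}r\theta r\theta. $$
The variables $a,b$ are new and $p-1$ has no constant term. Hence the words occurring in $r\theta p$, $ps$, $r\theta(p-1)s$ and $r\theta r\theta$ factor uniquely in the indicated way, and the norm of each product is the product of the norms. This gives the formula for $\|p'-p\|$. Also,
$$ \|r\theta(1-s)\|=\|r\|\,\|\theta(1-s)\|\leq\|r\|\max_{l<M}\|\theta-\theta a^l\|\leq\|r\|\sqrt{2/M}. $$
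Altogether,
$$ \|p'y'\|\leq\big(\sqrt2\|r\|+\alpha\|p\|+\|r\|\|p-1\|\big)M^{-1/2}+\alpha^{-1}\|r\|^2. \qedhere $$
\end{proof}

To return to $d$ variables, let $\Phi$ be the unital homomorphism with $\Phi(x_l)=z_2z_1^l$. Every word in $z_1,\dots,z_d$ is uniquely of the form $\omega\,\Phi(\omega')$, where $\omega$ does not end in any $z_2z_1^l$, $l\geq0$. So $\Phi$ preserves the $\ell^1$ and $\ell^2$ norms. Each polynomial $q$ in $z_1,\dots,z_d$ can be written as $q=\sum_\omega\omega\,\Phi(q_\omega)$, with $\omega$ ranging over these words, and
\begin{equation}\label{transfer}
\|q\,\Phi(y)\|^2=\sum_\omega\|q_\omega y\|^2.
\end{equation}
Thus right multiplication by $\Phi(y)$ has norm at most $\|y\|_R$ on $\Fock$, and right multiplication by $\Phi(\theta)$ is an isometry.

\begin{proof}[Proof of Theorem \ref{fock}]
(i) Put $\alpha_k=2^{-k-3}$, $p_0=1$ and $y_0=\alpha_0^2$. Suppose that $p_k(0)=1$ and $\|p_ky_k\|\leq\alpha_k^2$. Since $\alpha_k^3<\alpha_{k+1}^2$, Lemma \ref{step} with $\alpha=\alpha_k$ and $M$ large gives $p_{k+1},y_{k+1}$ satisfying the same conditions with $k+1$ in place of $k$. For all $k$ we have
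$$ \|y_k\|\geq\alpha_0^2, \qquad \|y_k\|_R\leq\alpha_0^2+\sum_l\alpha_l<1, \qquad \|p_{k+1}-p_k\|\leq\alpha_k\|p_k\|. $$
Hence $\|p_k\|\leq\prod_l(1+\alpha_l)$, and $\Phi(p_k)$ converges to some $g\in\Fock$ with constant term $1$.

Let $A_k$ be right multiplication by $\Phi(y_k)$. It is a contraction that commutes with $L$. Let $T$ be a weak operator cluster point of $(A_k^*A_k)$. Then $T$ is left Toeplitz, $0\leq T\leq I$, and $\ip{1}{T1}\geq\alpha_0^4$. Since
$$ \|A_kg\|\leq\|p_ky_k\|+\|g-\Phi(p_k)\|\to0, $$
we have $Tg=0$. For the corresponding measure $\la$, the space $\N=\mathrm{Ker}\,T$ is proper and non-zero, so it does not reduce $L$. Theorem \ref{criterion} shows that $\Delta$ is bounded and non-constant.

(ii) Put $y_0=1$. Given $y_k$ with $\|y_k\|\geq1$, apply Lemma \ref{step} with $p=1$, $y=y_k$ and $\alpha=\alpha_k:=2^k\|y_k\|^2$. Denote the resulting $s,\theta,y',p'$ by $s_k,\theta_k,y_{k+1},p_k$, and put $\delta_k=\alpha_k\|s_k\|$. Then $\|p_k-1\|\leq2^{-k}$. By taking $M$ large we arrange that
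$$ \|p_ky_{k+1}\|\leq2^{1-k}, \qquad \delta_k\leq4^{-k}, \qquad \|p_j\|_1\delta_k\leq2^{-k}\quad(j<k). $$
Apply $\Phi$ to all these polynomials and omit it from the notation.

Define $\Lambda_k(X)=\ip{y_k}{Xy_k}$ on $\scr{T}$. Right multiplication by $\theta_k$ is an isometry commuting with $L$, so also $\Lambda_k(X)=\ip{y_k\theta_k}{X(y_k\theta_k)}$. As $\|y_{k+1}-y_k\theta_k\|=\delta_k$, the sequence $(y_k)$ is bounded and
$$ \|\Lambda_{k+1}-\Lambda_k\|\leq\delta_k(\|y_k\|+\|y_{k+1}\|). $$
So the $\Lambda_k$ converge in norm. Their limit defines a weak-$*$ continuous measure $\la$, with $\fq_\la(q)=\lim_k\|qy_k\|^2$ and $\fq_\la(1)\geq1$.

For every polynomial $q$,
\begin{equation}\label{telescope}
\|qy_{k+1}\|\leq\|qy_k\|+\alpha_k\|qs_k\|\leq\|qy_k\|+\|q\|_1\delta_k.
\end{equation}
Therefore $\fq_\la(p_j)^{1/2}\leq2^{1-j}+\sum_{k>j}2^{-k}\to0$. Since $p_j(0)=1$, the measure $\la$ is extreme. Since $p_j\to1$ in $\Fock$, we have $\Delta\equiv1$ and $1\in\N$. By invariance $\N=\Fock$, so $\intr(m,\la)=\{0\}$.
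\end{proof}

\begin{remark}
Part (ii) shows that, for $d\geq2$, a weak-$*$ continuous measure need not be absolutely continuous with respect to $m$ in the reproducing kernel sense. This contradicts the equivalence of these two notions asserted in \cite{JM-ncld} (see Section 1.1 of the arXiv version). The agreement of the reproducing kernel and form decompositions proved there is unaffected.
\end{remark}

Call a left Toeplitz operator \emph{factorable} if it equals $A^*A$ for a bounded operator $A$ commuting with $L$. Jury and Martin \cite[Question 1]{JM-sub} ask whether a positive left Toeplitz operator with a non-zero factorable minorant must itself be factorable. For $d=1$ this is a consequence of Szeg\H{o}'s theorem.

\begin{cor}\label{factor}
For every $d\geq2$ there is a bounded positive left Toeplitz operator that dominates a non-zero factorable one and is not factorable.
\end{cor}

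\begin{proof}
Keep the notation of the proof of Theorem \ref{fock}(ii). Since $2^k\delta_k\leq2^{-k}$, the vector
$$ \mathbf{y}=(1,\ \alpha_0s_0,\ 2\alpha_1s_1,\ 4\alpha_2s_2,\ \dots) $$
belongs to $\Fock\otimes\ell^2$. By (\ref{telescope}) and the Cauchy--Schwarz inequality, $\|q\|^2+\fq_\la(q)\leq C\|q\mathbf{y}\|^2$ for some constant $C$ and all polynomials $q$. The restriction of $L\otimes I$ to the invariant subspace generated by $\mathbf{y}$ is pure and cyclic, so it is unitarily equivalent to $L$ by (\ref{wold}). Also, $\G=\Fock\oplus H^2(\la)$ because $\intr(m,\la)=\{0\}$. The map $q\mathbf{y}\mapsto(q,q)$ thus yields a bounded operator with dense range,
$$ Y=(Y_1,Y_2):\Fock\to\Fock\oplus H^2(\la), \qquad YL_j=(L_j\oplus Z_j^\la)Y. $$
Then $T=Y^*Y$ is left Toeplitz and dominates the non-zero factorable operator $Y_1^*Y_1$.

Suppose that $T=A^*A$ with $A$ commuting with $L$. Then $Af\mapsto Yf$ extends to a unitary equivalence between the restriction of $L$ to $(\Ran A)^-$ and $L\oplus Z^\la$. The first row isometry is pure. The second is not, because $\la$ is non-zero and extreme. This is a contradiction.
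\end{proof}

\end{document}
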